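\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\mE}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tP}{\mathtt{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\title[L\'evy processes conditioned to avoid a bounded set]{Recurrent L\'evy processes conditioned to avoid a bounded set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D\"oring, Kyprianou and Wei{\ss}mann showed that a stable process, conditioned to avoid an interval up to a large deterministic time, converges to a Doob $h$-transform. Later extensions to other L\'evy processes either replace the deterministic time by a random one or assume regular variation.

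We prove the deterministic limit theorem for every recurrent non-lattice L\'evy process, with no assumption on moments, scaling, symmetry or densities. The interval may be replaced by any compact subset of the line or the plane that can be hit from everywhere. The hitting times of all such sets have a common rate of decay, comparable to the reciprocal of the truncated Green function, and the conditioning converges wherever the associated harmonic function is positive. For intervals and points it converges from every starting point outside the set. In particular, this answers a question of Takeda on conditioning to avoid zero. The conditioned processes are shown to be transient.
\end{abstract}
\maketitle

\section{Introduction and main results}

A recurrent Markov process cannot be conditioned in the elementary sense to avoid a set $B$ that it hits with probability one. The usual substitute is to ask for avoidance up to a finite time and to study
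\begin{equation}\label{cond}
\lim_{s\to\infty}\mP^x(\Lambda\,|\,t+s<T_B),\qquad \Lambda\in\cF_t,
\end{equation}
where $T_B$ is the first entrance time of $B$. For half-lines this leads to random walks and L\'evy processes conditioned to stay positive, see Bertoin and Doney \cite{BD} and Chaumont and Doney \cite{CD}. For a bounded interval and a stable process with two-sided jumps, D\"oring, Kyprianou and Wei{\ss}mann \cite{DKW} proved that \eqref{cond} exists and is a Doob $h$-transform. Lenthe and Wei{\ss}mann \cite{LW} treated stable processes with one-sided jumps.

\smallskip

Outside the stable class, the horizon in \eqref{cond} has usually been replaced by an independent exponential time or another random clock. This was done by Pant\'i \cite{Pa} and Takeda and Yano \cite{TY} for a point, by D\"oring, Watson and Wei{\ss}mann \cite{DWW} for an interval when the variance is finite, and by Iba \cite{I1} for bounded $F_\sigma$-sets under an integrability condition on the characteristic exponent. Takeda \cite[Section 1.1]{Ta} records the existence of \eqref{cond} itself as an open problem, already for $B=\{0\}$. For the related problem of Feynman--Kac penalisation, Iba \cite[Appendix B]{I2} recently obtained the deterministic limit when the resolvent density at the origin varies regularly. Two-sided estimates of $\mP^x(t<T_B)$ for intervals are given by Grzywny et al.\ \cite{GLM} under scaling conditions.

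\smallskip

In discrete time more is known. Kesten and Spitzer \cite{KS} proved a ratio limit theorem for the tails of hitting times of arbitrary lattice walks. Non-lattice walks were studied by Port and Stone \cite{PS1}, Ornstein \cite{Or} and Oman \cite{Om}, whose theorem covers bounded sets with non-empty interior. Vysotsky \cite{Vy} found the exact asymptotics when the variance is finite. These results do not apply directly to \eqref{cond}: a skeleton of the process misses the visits between sampling times, and typically never sees a point at all. The general potential theory in continuous time is due to Port and Stone \cite{PS2}.

\smallskip

The aim of this article is to establish \eqref{cond} for recurrent L\'evy processes without regularity assumptions.

\smallskip

Let $X$ be a L\'evy process in $\mR^d$, with law $\mP^x$ when started from $x$, augmented filtration $(\cF_t)_{t\ge0}$, L\'evy measure $\Pi$, and exponent $\Psi$ given by $\mE^0[{\rm e}^{{\rm i}\xi\cdot X_t}]={\rm e}^{-t\Psi(\xi)}$. Put $T_B=\inf\{t\ge0:X_t\in B\}$. Throughout we assume
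\begin{equation}\label{R}\tag{R}
\mP^x(T_O<\infty)=1\quad\text{for all $x\in\mR^d$ and all non-empty open $O\subset\mR^d$.}
\end{equation}
This says that $X$ is recurrent and is not confined to a proper closed subgroup of $\mR^d$. It forces $d\in\{1,2\}$, see Sato \cite[Chapter 7]{Sa}.

We call a bounded Borel set $B$ \emph{admissible} if it has non-empty interior, or if it is a countable union of compact sets and $\mP^x(T_B<\infty)>0$ for every $x$. A function $h:\mR^d\to[0,\infty)$ is \emph{harmonic} for the process killed in $B$ if
\[
\mE^x\big[\1_{\{t<T_B\}}h(X_t)\big]=h(x),\qquad x\in\mR^d,\ t\ge0 .
\]
Where $h(x)>0$, the corresponding Doob transform (Chung and Walsh \cite[Chapter 11]{CW}) is the law on path space given by
\begin{equation}\label{htrafo}
\mP^{h,x}(\Lambda)=\mE^x\Big[\1_\Lambda\1_{\{t<T_B\}}\frac{h(X_t)}{h(x)}\Big],\qquad\Lambda\in\cF_t .
\end{equation}
Our first result provides the tail asymptotics and the harmonic function together. Write $G(t)=\int_0^t\mP^0(|X_s|\le1)\,\dd s$.

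\begin{theorem}\label{thm_harmonic}
There is a continuous non-increasing function $r:[0,\infty)\to(0,\infty)$, depending only on $X$, with the following properties.
\begin{enumerate}[(i)]
\item The ratio $r(t)/r(2t)$ is bounded, $r(t+s)/r(t)\to1$ as $t\to\infty$ for each $s$, and $\frac14\le r(t)G(t)\le 26$ for all large $t$.
\item For every admissible $B$ and every $x\in\mR^d$ the limit
\[
h_B(x)=\lim_{t\to\infty}\frac{\mP^x(t<T_B)}{r(t)}
\]
exists. The function $h_B$ is locally bounded, unbounded, and harmonic for the process killed in $B$. If $B'$ is also admissible, then $h_B-h_{B'}$ is bounded.
\end{enumerate}
\end{theorem}

The next theorem identifies the conditioned process.

\begin{theorem}\label{thm_cond}
Let $B$ be admissible and $h_B(x)>0$. Then, with $h=h_B$,
\begin{equation}\label{tv}
\lim_{s\to\infty}\ \sup_{\Lambda\in\cF_t}\big|\mP^x(\Lambda\,|\,t+s<T_B)-\mP^{h,x}(\Lambda)\big|=0,\qquad t\ge0 .
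\end{equation}
\end{theorem}

For intervals, and for all admissible planar sets, we can say exactly where $h_B$ is positive. For intervals we also find the limit at the remaining starting points.

\begin{theorem}\label{thm_interval}
\begin{enumerate}[(i)]
\item Let $d=1$ and $B=[a,b]$, where either $a<b$, or $a=b$ and $\{a\}$ is admissible. Then $h_B>0$ on $(b,\infty)$, unless
\begin{equation}\label{exc}
\mE^0[X_1^2]=\infty\quad\text{and}\quad\Pi\big((-\infty,a-b)\big)=0 .
\end{equation}
If \eqref{exc} holds, then $h_B=0$ on $(b,\infty)$, and \eqref{tv} holds for all $x>b$ with
\[
h(y)=\big(y-\mE^y[X_{T_B}]\big)\1_{\{y>b\}},
\]
which is harmonic for the process killed in $(-\infty,b]$. The mirror statements hold on $(-\infty,a)$. In particular, the limit \eqref{cond} exists and is a Doob transform for every $x\notin[a,b]$.
\item Let $d=2$ and let $B$ be admissible. Then $h_B(x)>0$ if and only if $\mP^x(T_{\{|y|\ge R\}}<T_B)>0$ for every $R>0$.
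\end{enumerate}
\end{theorem}

Strictly stable processes with $\alpha\in[1,2)$ and two-sided jumps satisfy \eqref{R} but not \eqref{exc}, so we recover the limit theorem of \cite{DKW} in the recurrent case. (For $\alpha<1$ it is a conditioning on an event of positive probability.) Under the standing assumption of \cite{Ta}, the origin is hit almost surely from every point. Hence the case $a=b=0$ answers the question raised there. Since $\int_0^\infty r(t)\,\dd t=\infty$, integrating Theorem \ref{thm_harmonic}(ii) against an exponential density shows that $h_B$ is proportional to the function produced by the exponential clock. The known formulas for that function therefore apply to $h_B$.

\smallskip

Finally, the conditioned process is transient, with a bound on its last exit times.

\begin{theorem}\label{thm_trans}
Let $\mP^{h,x}$ be one of the limit laws in Theorems \ref{thm_cond} and \ref{thm_interval}. Then
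\[
\mP^{h,x}\big(|X_s|<R\text{ for some }s\ge t\big)\le\frac{\sup_{|y|\le R}h(y)}{h(x)}\,\mP^x(t<T_B),\qquad R,t>0 .
\]
In particular, $|X_t|\to\infty$ almost surely under $\mP^{h,x}$.
\end{theorem}

\section{Preliminaries}\label{sec:pre}

Without regular variation, no Tauberian theorem gives us the tail of $T_B$. We describe the two ideas that take its place and then collect the tools.

\smallskip

\textbf{Techniques for the order of decay:} As in Spitzer \cite{Sp} and Port and Stone \cite{PS2}, the natural normalisation is the growth rate of the expected volume swept out by the process. We show that doubling the time asymptotically multiplies this volume by at least $4/3$, whatever the process. It follows that $r(t)$ and $r(2t)$ are comparable, so that time intervals can be halved at bounded cost.

\smallskip

\textbf{Techniques for the existence of the limit:} By recurrence, a bounded error disappears under the killed semigroup. It is therefore enough to determine the limit in Theorem \ref{thm_harmonic} up to an error that is bounded in $x$. To that accuracy all ways of killing the process in a bounded region turn out to be equivalent, and we may work with the most convenient one.

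\smallskip

\textbf{Local killings:} Let $D$ be the closed unit ball, $(\tP_t)$ the semigroup of $X$ and $(\theta_t)$ the shift operators. The Lebesgue measure of a set $S$ is $|S|$. The operators $\tP_t$ preserve Lebesgue integrals and commute with convolutions. The letter $C$ denotes constants that may change from line to line but never depend on $t$ or $x$.

\begin{definition}
A \emph{local killing} is an adapted right-continuous $[0,1]$-valued process $M$ such that, almost surely, $M_{s+t}=M_s\cdot(M_t\circ\theta_s)$ for all $s,t\ge0$, and
\begin{itemize}
\item[(K1)] there is a closed ball $K$ such that $M_t=1$ for $t<T_K$;
\item[(K2)] there are a closed ball $J$ of positive radius and $s>0$ with $\sup_{x\in J}\mE^x[M_s]<1$.
\end{itemize}
We write
\[
u^M_t(x)=\mE^x[M_t],\qquad V_M(t)=\int_{\mR^d}\big(1-u^M_t(x)\big)\,\dd x .
\]
For $M_t=\1_{\{t<T_B\}}$ these are denoted by $u^B_t$ and $V_B$.
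\end{definition}

For compact $J$, the strong Markov property at $T_J$ gives
\begin{equation}\label{sm}
\mE^x[M_t;\,T_J\le t']\le\mE^x\Big[\sup_J u^M_{t-T_J};\,T_J\le t'\Big],\qquad t'\le t,
\end{equation}
and in particular
\begin{equation}\label{split}
u^M_{s+t}(x)\le u^J_s(x)+\sup_Ju^M_t .
\end{equation}
Let $\mathcal R_t$ be the closure of $\{X_s:s\le t\}$. By quasi-left-continuity, for compact $J$,
\begin{equation}\label{qlc}
\{T_J\le t\}=\{\mathcal R_t\cap J\ne\emptyset\}\qquad\mP^x\text{-almost surely.}
\end{equation}

\begin{lemma}\label{lem_basic}
\begin{enumerate}[(i)]
\item If $B$ is admissible, then $\1_{\{t<T_B\}}$ is a local killing.
\item For every local killing, $u^M_t\to0$ uniformly on compact sets.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Only (K2) needs proof. If $B$ has an interior point, it follows from right-continuity of the paths. Otherwise write $B=\bigcup_kB_k$ with $B_k$ compact. By \eqref{qlc} and Fatou's lemma, $\mP^x(T_{B_k}\le n)=\mP^0(x\in B_k-\mathcal R_n)$ is upper semicontinuous in $x$. The closed sets $\{x:\mP^x(T_{B_k}\le n)\ge1/n\}$, $k,n\ge1$, cover $\mR^d$. By Baire's theorem one of them contains a ball.

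(ii) Let $J$ and $s$ be as in (K2) and put $p=\sup_Ju^M_s<1$. If $J$ has radius $2\eps$ and $J'$ is the concentric ball of radius $\eps$, then $u^J_t(x)\le u^{J'}_t(y)$ for $|x-y|\le\eps$. So \eqref{R} and a finite covering give $u^J_t\to0$ uniformly on compact sets. Let $\beta$ be the supremum of $\lim_t\sup_\Gamma u^M_t$ over all compact $\Gamma$. By \eqref{split}, $\beta\le\lim_t\sup_Ju^M_t$. On the other hand,
\[
u^M_{s+t}(z)\le p\,\sup_\Gamma u^M_t+\mP^z(X_s\notin\Gamma),\qquad z\in J .
\]
Letting $t\to\infty$ and then $\Gamma\uparrow\mR^d$ gives $\beta\le p\beta$, so $\beta=0$.
\end{proof}

Our \emph{reference killing} is $M^0_t=\exp(-\int_0^t\1_D(X_s)\,\dd s)$. For it we simply write $u_t$ and $V$, and we define
\[
r(t)=\int_Du_t(x)\,\dd x .
\]
This function is positive, continuous and non-increasing. Multiplying the identity $1-M^0_s=\int_0^s\1_D(X_v)\,(M^0_{s-v}\circ\theta_v)\,\dd v$ by $M^0_t\circ\theta_s$ and taking expectations, we find
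\begin{equation}\label{duh}
\tP_su_t-u_{t+s}=\int_0^s\tP_v(\1_Du_{t+s-v})\,\dd v .
\end{equation}
Setting $t=0$ and integrating over $\mR^d$ gives $V(s)=\int_0^sr(v)\,\dd v$.

\smallskip

\textbf{Fourier estimates:} By \eqref{R}, no projection $\xi\cdot X$ with $\xi\neq0$ is deterministic. If $Q$ is the Gaussian covariance of $X$, the form $\xi\cdot Q\xi+\int_{|y|\le R}(\xi\cdot y)^2\,\Pi(\dd y)$ is therefore positive definite for large $R$. Hence we can fix $c,\delta>0$ such that
\begin{equation}\label{psi}
\operatorname{Re}\Psi(\xi)\ge c|\xi|^2\quad\text{and}\quad|1-{\rm e}^{-\Psi(\xi)}|\ge\tfrac12|\Psi(\xi)|,\qquad|\xi|\le\delta .
\end{equation}
Write $\hat f(\xi)=\int{\rm e}^{-{\rm i}\xi\cdot x}f(x)\,\dd x$, so that $\widehat{\tP_tf}={\rm e}^{-t\Psi}\hat f$. Fix a strictly positive Schwartz function $g$ with $\int g=1$ and $\hat g$ supported in $\delta D$. For instance, take $f\ne0$ with $\hat f$ smooth and supported in $\frac\delta2D$, convolve $|f|^2$ with a Gaussian and normalise. Define
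\[
F(x)=1+\int_{|\xi|\le\delta}\frac{1-\cos(\xi\cdot x)}{|\Psi(\xi)|}\,\dd\xi .
\]

\begin{lemma}\label{lem_F}
We have $F(x)\le C(1+|x|^2)$ and $g*F\le CF$. For each $s$ the function $\tP_sF$ is locally bounded. If $d=2$, or if $d=1$ and $\mE^0[X_1^2]=\infty$, then $F(x)=o(|x|)$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{psi}. The inequality $1-\cos(v+w)\le2(1-\cos v)+2(1-\cos w)$ gives $F(x+y)\le2F(x)+2F(y)$, whence $g*F\le CF$. It also reduces the claim about $\tP_sF$ to the bound $\mE^0[F(X_s)]\le1+s|\delta D|$, which holds because $|1-{\rm e}^{-s\Psi}|\le s|\Psi|$.

If $d=2$, then \eqref{psi} and $1-\cos v\le2|v|^{1/2}$ give $F(x)\le1+C|x|^{1/2}$. If $d=1$ and the variance is infinite, then $\operatorname{Re}\Psi(\xi)/\xi^2\to\infty$ as $\xi\to0$, by Fatou's lemma. Since $\int_\mR(1-\cos\xi x)\xi^{-2}\,\dd\xi=\pi|x|$, we get $F(x)\le\eps|x|+C_\eps$ for every $\eps>0$.
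\end{proof}

Given a compact $K$ and $L>0$, choose $R$ with $\mP^0(\sup_{s\le L}|X_s|\le R)\ge\frac12$ and put $K'=K+RD$. The strong Markov property gives
\[
\mP^x(T_K\le L)\le2\,\mP^x(X_L\in K')\le C\,\tP_Lg(x).
\]
Integrating in $x$ shows that $V_M(L)<\infty$ for every local killing. By Fourier inversion and \eqref{psi}, the same bound also yields
\begin{equation}\label{late}
\sup_{x\in\mR^d}\mP^x\big(X\text{ visits $K$ during }[t,t+L]\big)\le C\int_{|\xi|\le\delta}{\rm e}^{-ct|\xi|^2}\,\dd\xi\longrightarrow0,\qquad t\to\infty .
\end{equation}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm_harmonic}}
We prove the theorem for all local killings.

\subsubsection{The order of decay}
The Markov property gives
\begin{equation}\label{incr0}
\tP_su^M_t(x)-u^M_{t+s}(x)=\mE^x\big[(1-M_s)u^M_t(X_s)\big]\ge0 .
\end{equation}
The left-hand side equals $(1-u^M_{t+s})-\tP_s(1-u^M_t)$, so
\begin{equation}\label{incr}
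V_M(t+s)-V_M(t)=\int\mE^x\big[(1-M_s)u^M_t(X_s)\big]\,\dd x .
\end{equation}
In particular, this increment is non-increasing in $t$ and is at most $V_M(s)$.

\begin{lemma}\label{lem_V}
For every local killing, $V_M(t)\to\infty$ and $V_M(t)/V(t)\to1$ as $t\to\infty$.
\end{lemma}

\begin{proof}
The divergence follows from Lemma \ref{lem_basic}(ii). Take a ball $K$ that satisfies (K1) for both $M$ and $M^0$. Then $V_M\le V_K$. By \eqref{sm}, $1-u^M_{t+L}\ge(1-\sup_Ku^M_L)(1-u^K_t)$, and so
\[
V_M(t)+V_M(L)\ge V_M(t+L)\ge\Big(1-\sup_Ku^M_L\Big)V_K(t).
\]
Letting $t\to\infty$ and then $L\to\infty$ gives $V_M\sim V_K$. In the same way $V\sim V_K$.
\end{proof}

The rest of the proof rests on the following estimate.

\begin{proposition}\label{prop_double}
We have $\displaystyle\liminf_{t\to\infty}\frac{V(2t)}{V(t)}\ge\frac{2}{1+2^{-d}}\ge\frac43$.
\end{proposition}

\begin{proof}
Under $\mP^0$, let $S_t=\mathcal R_t+D$. Put $p_t(x)=\mP^0(x\in S_t)$, which equals $\mP^0(T_{x+D}\le t)$ by \eqref{qlc}. Then $V_D(t)=\int p_t=\mE^0|S_t|$. Write $S_{2t}=S_t\cup S'$, where $S'$ is built in the same way from the path on $[t,2t]$. The sets $S_t-X_t$ and $S'-X_t$ are independent. The second has the law of $S_t$, and by time reversal \cite[Lemma II.2]{Be} the first has the law of $-S_t$. Hence, by the Cauchy--Schwarz inequality,
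\begin{equation}\label{overlap}
V_D(2t)=2V_D(t)-\int p_t(x)p_t(-x)\,\dd x\ge2V_D(t)-\int p_t(x)^2\,\dd x .
\end{equation}
A large overlap in \eqref{overlap} forces the process to travel far. Indeed, suppose $X$ enters $x+D$ by time $t$, and its increment from that moment enters $x+D$ within a further time $t$. Then $X$ enters $2x+2D$ by time $2t$. The strong Markov property therefore gives $\mP^0(T_{2x+2D}\le2t)\ge p_t(x)^2$, and integration in $x$ yields
\[
2^{-d}\,V_{2D}(2t)\ge\int p_t(x)^2\,\dd x .
\]
Adding this to \eqref{overlap} gives $V_D(2t)+2^{-d}V_{2D}(2t)\ge2V_D(t)$. Now apply Lemma \ref{lem_V}.
\end{proof}

Since $r$ is non-increasing, $V(2t)-V(t)\le tr(t)\le V(t)$. Consequently
\begin{equation}\label{third}
\liminf_{t\to\infty}\frac{tr(t)}{V(t)}\ge\frac13,\qquad\text{and}\qquad tr(t)\le V(t)\le C_0\,tr(t)\quad\text{for all }t\geq0,
\end{equation}
with some constant $C_0$. As $r(t/n)\le nV(t)/t$, it follows that
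\begin{equation}\label{double}
r(t/n)\le C_0\,n\,r(t),\qquad t\ge0,\ n\ge1 .
\end{equation}

Next we compare $r$ with $G$. The strong Markov property gives
\[
\mE^x\Big[\int_0^t\1_{D/2}(X_s)\,\dd s\Big]\le\mP^x(T_{D/2}\le t)\,G(t),\qquad
\mE^x\Big[\int_0^{2t}\1_{2D}(X_s)\,\dd s\Big]\ge\mP^x(T_D\le t)\,G(t).
\]
Integrating in $x$, we obtain $2^{-d}|D|\,t\le V_{D/2}(t)G(t)$ and $V_D(t)G(t)\le2^{d+1}|D|\,t$. By Lemma \ref{lem_V} and \eqref{third}, all limit points of $r(t)G(t)$ lie in $[\frac13,8]$ if $d=1$, and in $[\frac\pi{12},8\pi]$ if $d=2$. Both intervals are contained in $(\frac14,26)$.

\subsubsection{An integrable upper bound}

\begin{lemma}\label{lem_dom}
For every local killing there is $C$ such that $u^M_t(x)\le CF(x)r(t)$ for all $x\in\mR^d$ and $t\ge0$.
\end{lemma}

\begin{proof}
It suffices to consider $t\ge1$, because $r\geq r(1)$ on $[0,1]$. Averaging the non-increasing increment \eqref{incr} over $[0,t]$ bounds it by $sV_M(t+s)/t$. So, for each local killing and each fixed $s$, Lemma \ref{lem_V} and \eqref{third} give
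\begin{equation}\label{incr2}
V_M(t+s)-V_M(t)\le Cr(t).
\end{equation}

\emph{Step 1: for each closed ball $J$ and each compact $\Gamma$, $\sup_\Gamma u^J_t\le Cr(t)$ for all $t\geq0$.}
Let $J$ have centre $z$ and radius $3\eps$, and let $J'=z+\eps D$. Fix $y\in\mR^d$. By \eqref{R} and right-continuity there is $s>0$ with $\gamma:=\mP^z(|X_s-y|<\eps/2)>0$. If $|x-z|<\eps/2$, then $x\in J'$ and $\mP^x(|X_s-y|<\eps)\ge\gamma$. Moreover, $u^{J'}_t(y'')\ge u^J_t(y')$ whenever $y',y''\in y+\eps D$. So \eqref{incr} gives
\[
V_{J'}(t+s)-V_{J'}(t)\ge\gamma\,\big|\tfrac\eps2D\big|\sup_{y+\eps D}u^J_t .
\]
The claim follows from \eqref{incr2} and a finite covering of $\Gamma$.

\emph{Step 2: $u^D_t(x)\le C(1+|x|^2)r(t)$.}
Let $n\ge\max(|x|,1)$ be an integer and put $x_k=(1-k/n)x$ for $0\le k\le n$. Starting from $x$, let the process visit the balls $x_1+D,\dots,x_n+D=D$ in turn. If $T_D>t$, one of these $n$ stages lasts longer than $t/n$. Each stage starts within distance $2$ of the centre of its target. By Step 1 and \eqref{double},
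\[
u^D_t(x)\le n\sup_{2D}u^D_{t/n}\le Cn\,r(t/n)\le Cn^2r(t).
\]

\emph{Step 3: the lemma holds for closed balls.}
The function $\phi_t=1-u^D_t$ is integrable, and
\[
\phi_t-\tP_1\phi_t=(\tP_1u^D_t-u^D_{t+1})-(u^D_t-u^D_{t+1}).
\]
Both brackets are non-negative and have integral $V_D(t+1)-V_D(t)$. Taking Fourier transforms and using \eqref{psi} and \eqref{incr2}, we get $|\Psi(\xi)\hat\phi_t(\xi)|\le Cr(t)$ for $|\xi|\le\delta$. By Fourier inversion,
\begin{align*}
g*u^D_t(x)+g*u^D_t(-x)-2\,g*u^D_t(0)&=\frac2{(2\pi)^d}\int\big(1-\cos(\xi\cdot x)\big)\hat g(\xi)\hat\phi_t(\xi)\,\dd\xi\\
&\le CF(x)r(t).
\end{align*}
Step 2 gives $g*u^D_t(0)\le Cr(t)$, and $g*u^D_t(-x)\ge0$. Hence $g*u^D_t\le CFr(t)$. Since $u^{2D}_t(x)\le u^D_t(x-y)$ for $y\in D$ and $\int_Dg>0$, also $u^{2D}_t\le CFr(t)$. For any closed ball $J$, we conclude from \eqref{split}, Step 1 and \eqref{double} that
\[
u^J_t\le u^{2D}_{t/2}+\sup_{2D}u^J_{t/2}\le CFr(t).
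\]

\emph{Step 4: general $M$.}
Take $J$ and $s$ from (K2) and let $p=\sup_Ju^M_s<1$. Put $m_t(x)=\int_0^tu^M_v(x)\,\dd v$ and $\bar m_t=\sup_Jm_t\le t$. The strong Markov property and Step 3 give
\begin{equation}\label{mt}
m_t(x)\le\mE^x[T_J\wedge t]+\bar m_t\le CF(x)V(t)+\bar m_t .
\end{equation}
For $z\in J$, we deduce from \eqref{mt} and Lemma \ref{lem_F} that
\[
m_t(z)\le s+\mE^z[M_s\,m_t(X_s)]\le s+CV(t)+p\,\bar m_t .
\]
Thus $\bar m_t\le CV(t)$ for $t\ge1$. Now $tu^M_t(x)\le m_t(x)\le CF(x)V(t)$, and \eqref{third} finishes the proof.
\end{proof}

Let $K$ be as in (K1) and fix $L>0$. The difference $M_t-M_{t+L}$ is at most $M_{t/2}$, and it vanishes unless $X$ visits $K$ during $[t,t+L]$. Apply the Markov property at time $t/2$, followed by \eqref{late}, Lemma \ref{lem_dom} and \eqref{double}. This gives
\begin{equation}\label{long}
\lim_{t\to\infty}\ \sup_{x\in\mR^d}\frac{u^M_t(x)-u^M_{t+L}(x)}{F(x)\,r(t)}=0 .
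\end{equation}
Taking $M=M^0$ and integrating over $D$ yields $r(t+L)/r(t)\to1$. Part (i) of Theorem \ref{thm_harmonic} is now proved.

\subsubsection{Comparison of killings}
Put $w_t=u_t/r(t)$.

\begin{lemma}\label{lem_comp}
For every local killing $M$ there is a constant $C_M$ such that
\begin{equation}\label{comp}
\limsup_{t\to\infty}\Big|\frac{u^M_t(x)}{r(t)}-w_t(x)\Big|\le C_M,\qquad x\in\mR^d .
\end{equation}
Moreover, there is $C$ such that
\begin{equation}\label{lip}
\limsup_{t\to\infty}|w_t(x+y)-w_t(x)|\le C(1+|y|),\qquad x,y\in\mR^d .
\end{equation}
\end{lemma}

\begin{proof}
Let $K$ be any ball satisfying (K1) for $M$, and put $\lambda(t)=\sup_Ku^M_t$. By Lemma \ref{lem_dom}, $\lambda\le C_1r$ for some $C_1$. We have $u^M_t(x)-u^K_t(x)=\mE^x[M_t;\,T_K\le t]$. For $t>2L$, use \eqref{sm} and distinguish the cases $T_K\le t/2$, $t/2<T_K\le t-L$ and $t-L<T_K\le t$. This gives
\[
0\le u^M_t(x)-u^K_t(x)\le\lambda(t/2)+\lambda(L)\,u^K_{t/2}(x)+\big(u^K_{t-L}(x)-u^K_t(x)\big).
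\]
The first term is at most $2C_0C_1r(t)$ and the second is at most $C\lambda(L)F(x)r(t)$. The third is $o(r(t))$ by \eqref{long}. Letting $t\to\infty$ and then $L\to\infty$, we obtain
\begin{equation}\label{comp2}
\limsup_{t\to\infty}\frac{|u^M_t(x)-u^K_t(x)|}{r(t)}\le2C_0C_1,\qquad x\in\mR^d .
\end{equation}
Applying this to $M$ and $M^0$ with a common ball proves \eqref{comp}.

For $|y|\le1$, the function $u_t(\cdot+y)$ corresponds to killing at unit rate in $D-y$. For all these killings we may take $K=2D$ and the same $C_1$, because $\sup_{3D}u_t\le Cr(t)$. So \eqref{comp2} gives \eqref{lip} for $|y|\le1$. The triangle inequality extends it to all $y$.
\end{proof}

\subsubsection{The reference killing}

\begin{proposition}\label{prop_osc}
The function $\limsup_{t\to\infty}w_t-\liminf_{t\to\infty}w_t$ is bounded on $\mR^d$.
\end{proposition}

\begin{proof}
\underline{$d=2$, or $d=1$ with infinite variance.}
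We show that two limit points of $w_t$, after smoothing, differ by a bounded function plus a linear one. Sublinear growth then excludes the linear part, as in Spitzer's treatment of the recurrent potential kernel \cite{Sp}.

Put $W_t=g*w_t$. By Lemmas \ref{lem_dom} and \ref{lem_F}, $0\le W_t\le CF$ and $|\nabla W_t(x)|\le C(1+|x|^2)$. By \eqref{lip} and the reverse Fatou lemma,
\begin{equation}\label{Ww}
\limsup_{t\to\infty}|W_t(x)-w_t(x)|\le C,\qquad x\in\mR^d .
\end{equation}
The measures $\nu_t(\dd x)=\1_D(x)w_t(x)\,\dd x$ are probability measures on $D$. So every sequence of times tending to infinity has a subsequence along which $W_t\to W$ locally uniformly and $\nu_t\to\nu$ weakly. Every such limit satisfies
\begin{equation}\label{Wprop}
0\le W\le CF,\qquad|W(x+y)-W(x)|\le C(1+|y|),
\end{equation}
with $C$ independent of the subsequence.

Convolve \eqref{duh} with $g$ and divide by $r(t)$. By \eqref{long}, replacing $u_{t+s}$ and $u_{t+s-v}$ by $u_t$ causes an error that vanishes as $t\to\infty$. Since $\tP_sF<\infty$, dominated convergence gives
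\begin{equation}\label{poisson}
\tP_sW-W=\int_0^s\tP_v(g*\nu)\,\dd v,\qquad s\ge0 .
\end{equation}
Let $(W,\nu)$ and $(W',\nu')$ be two subsequential limits and set
\[
Z=\nu'*W-\nu*W' .
\]
As $\nu*\nu'=\nu'*\nu$, equation \eqref{poisson} shows that $\tP_sZ=Z$ for all $s$. For fixed $y$, the function $Z(\cdot+y)-Z$ is continuous, $(\tP_s)$-invariant, and bounded by \eqref{Wprop}. Along $X$ it is a bounded martingale and so converges. By \eqref{R}, $X$ visits every ball at arbitrarily late times, so the function is a constant $\kappa(y)$. Now $n\kappa(y)=Z(ny)-Z(0)=o(n)$ by Lemma \ref{lem_F}. Hence $\kappa(y)=0$, and $Z$ is constant.

Since $\nu$ and $\nu'$ live on $D$, \eqref{Wprop} gives $|Z-(W-W')|\le C$ and $|Z(0)|\le C$. Therefore $|W-W'|\le C$, with $C$ independent of the two subsequences. For a given $x$, choose subsequences that realise $\limsup_tW_t(x)$ and $\liminf_tW_t(x)$. The claim then follows from \eqref{Ww}.

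\smallskip

\underline{$d=1$ with finite variance.}
Here we use a result of Vysotsky \cite{Vy}. Let $(\zeta_n)$ be a centred non-arithmetic random walk with finite positive variance. Then
\[
\sqrt n\,\mP^x(\zeta_0,\dots,\zeta_n\notin D)
\]
is bounded by $C|x|$ for all $x$ and $n$. As $n\to\infty$ it converges for every $x$, and the limit is asymptotic to a positive multiple of $|x|$ as $|x|\to\infty$.

Let $N$ be an independent Poisson process of unit rate. Let $\zeta_0=X_0$ and let $\zeta_n$ be the position of $X$ at the $n$-th jump of $N$. This walk has finite positive variance, and it is centred and non-arithmetic by \eqref{R}. Put $\sigma=\min\{n\ge1:\zeta_n\in D\}$. Conditioning on $\zeta_1$ and using dominated convergence, we see that $\sqrt n\,\mP^x(\sigma>n)$ is at most $C(1+|x|)$ and converges to a limit $\ell(x)$. By Fatou's lemma, $\ell(x)\to\infty$ as $|x|\to\infty$.

We have $u_t(x)=\mP^x(\sigma>N_t)$, and the probability that $|N_t-t|>\eps t$ decays exponentially for each $\eps>0$. It follows that $\sqrt t\,u_t(x)\to\ell(x)$, boundedly on $D$. Thus $\sqrt t\,r(t)\to\int_D\ell$. This number is positive, since otherwise Lemma \ref{lem_dom} would give $\ell\equiv0$. So $w_t$ converges pointwise, and
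\begin{equation}\label{fv}
\lim_{|x|\to\infty}\ \lim_{t\to\infty}w_t(x)=\infty .
\end{equation}
This proves the proposition in the remaining case.
\end{proof}

\subsubsection{Existence and harmonicity of the limit}

\begin{proposition}\label{prop_main}
For every local killing and every $x$, the limit $h_M(x)=\lim_{t\to\infty}u^M_t(x)/r(t)$ exists. It satisfies $h_M\le CF$ and $\mE^x[M_sh_M(X_s)]=h_M(x)$ for all $s\ge0$. The difference $h_M-h_{M^0}$ is bounded, and there are points $z_n$ with $|z_n|\to\infty$ and $\inf_{z_n+D}h_M\to\infty$.
\end{proposition}

\begin{proof}
Let $\overline h$ and $\underline h$ be the upper and lower limits of $u^M_t/r(t)$. By \eqref{comp} and Proposition \ref{prop_osc}, $\overline h-\underline h\le C$. In the identity
\begin{equation}\label{markov}
\frac{u^M_{t+s}(x)}{r(t)}=\mE^x\Big[M_s\frac{u^M_t(X_s)}{r(t)}\Big]
\end{equation}
the integrand is dominated by the integrable variable $CF(X_s)$. Since $r(t+s)/r(t)\to1$, Fatou's lemma in both directions gives
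\[
\overline h(x)-\underline h(x)\le\mE^x\big[M_s\,(\overline h-\underline h)(X_s)\big]\le C\,u^M_s(x).
\]
Letting $s\to\infty$ shows that $\overline h=\underline h$. Dominated convergence in \eqref{markov} now gives harmonicity. The two bounds come from Lemma \ref{lem_dom} and \eqref{comp}.

Finally, $\int_Dh_{M^0}=1$, whereas harmonicity gives $h_{M^0}(x)\le u_s(x)\sup h_{M^0}$ for every $s$. So $h_{M^0}$ is unbounded. It is also locally bounded, and the last claim follows from \eqref{lip} and \eqref{comp}.
\end{proof}

By Lemma \ref{lem_basic}(i), this proposition contains part (ii) of Theorem \ref{thm_harmonic}.\qed

\subsection{Proof of Theorem \ref{thm_cond}}
Let $M_t=\1_{\{t<T_B\}}$. On $\cF_t$, the conditional law in \eqref{tv} has density
\[
M_t\,\frac{u^M_s(X_t)}{u^M_{t+s}(x)}
\]
with respect to $\mP^x$. As $s\to\infty$ this converges pointwise to $M_th_M(X_t)/h_M(x)$. By Lemma \ref{lem_dom}, it is dominated for large $s$ by a multiple of $F(X_t)$. The convergence therefore holds in $L^1(\mP^x)$, which is \eqref{tv}.\qed

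\begin{remark}
The same proof applies to every local killing with $h_M(x)>0$, and gives
\[
\lim_{s\to\infty}\frac{\mE^x[\1_\Lambda M_s]}{\mE^x[M_s]}=\mE^x\Big[\1_\Lambda M_t\frac{h_M(X_t)}{h_M(x)}\Big],\qquad\Lambda\in\cF_t .
\]
If points are admissible, then by \eqref{split} condition (K2) holds as soon as $u^M_t(y)<1$ for some $t$ and $y$. So the weights $\exp(-\int L^y_t\,\mu(\dd y))$ of \cite{I2}, where $L^y$ is the local time and $\mu\ne0$ is finite with compact support, are local killings. The regular variation hypothesis in \cite[Theorem B.1]{I2} can therefore be dropped.
\end{remark}

\subsection{Proof of Theorem \ref{thm_interval}}
For any stopping time $\sigma$ we have $u^B_t(x)\ge\mE^x[u^B_t(X_\sigma);\,\sigma<T_B]$. By Fatou's lemma,
\begin{equation}\label{exces}
h_B(x)\ge\mE^x[h_B(X_\sigma);\,\sigma<T_B].
\end{equation}
In the case of an interval we translate so that $b=0$, and write $\tau=T_{(-\infty,0]}$.

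\subsubsection{Intervals, when \eqref{exc} fails}

\begin{lemma}\label{lem_reach}
If $x>0$ and $O\subset(0,\infty)$ is open and non-empty, then $\mP^x(X_s\in O,\,s<\tau)>0$ for some $s>0$.
\end{lemma}

\begin{proof}
Shrinking $O$, we may assume $\min(x,\inf O)>\eps>0$. Choose $s$ with $\mP^x(X_s\in O)>0$ and cut $[0,s]$ into $n$ equal intervals. Let $E_n$ be the event that $X_s\in O$ and that, on each of these intervals, the path stays above the smaller of its two endpoint values minus $\eps$. Every c\`adl\`ag path has the latter property for all large $n$, so $\mP^x(E_n)>0$ for some $n$.

The $n$ increment processes are independent and identically distributed, and permuting them preserves $E_n$. So with probability at least $\mP^x(E_n)/n!$, the event $E_n$ occurs and all intervals with non-negative total increment come first. In that case the values at the grid points are at least $\min(x,X_s)$, and hence $s<\tau$.
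\end{proof}

By \eqref{exces}, if $h_B$ is positive on an open subset of $(0,\infty)$, then it is positive on all of $(0,\infty)$. The same holds for $(-\infty,a)$. Proposition \ref{prop_main} thus shows that $h_B$ is positive on at least one of these two half-lines. If the variance is finite, it is positive on both, by \eqref{fv} and \eqref{comp}.

It remains to consider the case where $h_B>0$ on $(-\infty,a)$ and $\Pi((-\infty,a-3\eps))>0$ for some $\eps>0$. Start from $y\in(\eps,2\eps)$. With positive probability, the first exit from $(0,3\eps)$ occurs by a jump smaller than $a-3\eps$, which lands in $(-\infty,a)$. By \eqref{exces}, $h_B>0$ on $(\eps,2\eps)$, and therefore on $(0,\infty)$.

\subsubsection{Intervals, when \eqref{exc} holds}
Now the process cannot jump over $B$ from the right. Under $\mP^y$ with $y>0$ we have $T_B=\tau<\infty$ and $X_\tau\in[a,0]$. We adapt the renewal argument of Bertoin and Doney \cite{BD}.

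The negative jumps are bounded, so the negative part of $X_1$ is integrable. By \eqref{R} and the law of large numbers, $X$ is a martingale. Put $h(y)=y-\mE^y[X_\tau]\in[y,y-a]$ for $y>0$. Optional stopping gives
\begin{equation}\label{os}
\mE^y[X_s;\,s<\tau]=y-\mE^y[X_\tau;\,\tau\le s]\ \uparrow\ h(y),\qquad s\to\infty .
\end{equation}
Subtracting $\mE^y[X_\tau;\,s<\tau]$ from both sides of the equality shows that $\mE^y[h(X_s);\,s<\tau]=h(y)$. We also see from \eqref{os} that $q_t(y):=\mP^y(t<\tau)$ is positive for $y>0$.

Fix $x>0$ and set $H(z)=\liminf_{t\to\infty}q_t(z)/q_t(x)$, which vanishes for $z\le0$. Let $Y=x-X_\tau$ under $\mP^x$, so that $Y\ge x$ and $\mE^x[Y]=h(x)$. For $z\ge x$, the strong Markov property at the first entrance into $(-\infty,z-x]$ gives
\[
q_t(z)\ge q_t(x)+\mE^x[q_t(z-Y);\,\tau\le t].
\]
By Fatou's lemma, $H(z)\ge\1_{\{z\ge x\}}+\mE^x[H(z-Y)]$. This also holds for $z<x$, where the right-hand side is zero. Iterating with independent copies $Y_i$ of $Y$ and using Wald's identity, we get
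\[
H(z)\ge\sum_{n\ge0}\mP(Y_1+\dots+Y_n\le z-x)\ge\frac{z-x}{h(x)},\qquad z\in\mR .
\]
Since $q_t(y)\ge q_{t+s}(y)=\mE^y[q_t(X_s);\,s<\tau]$, another application of Fatou's lemma gives $H(y)\ge\mE^y[X_s-x;\,s<\tau]/h(x)$. Letting $s\to\infty$ and using \eqref{os}, we obtain
\begin{equation}\label{Hh}
H(y)\ge h(y)/h(x),\qquad y>0 .
\end{equation}

On $\cF_t$, the conditional law has density $f_s=\1_{\{t<\tau\}}q_s(X_t)/q_{t+s}(x)$. By \eqref{Hh} and $q_{t+s}\le q_s$, we have $\liminf_sf_s\ge f:=\1_{\{t<\tau\}}h(X_t)/h(x)$. Both $f_s$ and $f$ have mean one, so $\mE^x|f-f_s|=2\,\mE^x[(f-f_s)^+]\to0$. This is \eqref{tv}.

Finally, if $h_B(x)$ were positive, \eqref{Hh} would give $h_B(y)\ge y\,h_B(x)/h(x)$ for all $y>0$. This contradicts $h_B(y)\le CF(y)=o(y)$. Hence $h_B=0$ on $(0,\infty)$. The statements on $(-\infty,a)$ follow by considering $-X$.

\subsubsection{Planar sets}
Suppose that $\mP^x(T_{\{|y|\ge R\}}<T_B)=0$ for some $R$. Then harmonicity gives $h_B(x)\le u^B_t(x)\sup_{RD}h_B$, which tends to zero.

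For the converse, by \eqref{exces} it suffices to show that $h_B$ is positive outside some disc. By Lemma \ref{lem_basic}(ii) we can choose $s$ with $\sup_{2D}u^D_s\le\frac14$. Then choose $R$ with $\mP^0(\sup_{v\le s}|X_v|>R)\le\frac14$. If $|z-z'|\le1$, then from any point of $z+D$ the process enters $z'+D$ without leaving $z+(R+1)D$, with probability at least $\frac12$.

Take $R_0$ so large that $z+(R+1)D$ misses the closure of $B$ whenever $|z|\ge R_0$. Proposition \ref{prop_main} provides $z^*$ with $|z^*|\ge R_0$ and $h_B\ge1$ on $z^*+D$. Any $z$ with $|z|\ge R_0$ can be joined to $z^*$ by finitely many steps of length at most one inside the connected set $\{|y|\ge R_0\}$. Hence $\mP^z(T_{z^*+D}<T_B)>0$, and $h_B(z)>0$ by \eqref{exces}.\qed

\subsection{Proof of Theorem \ref{thm_trans}}
We use the reciprocal of $h$, as do Takeda \cite{Ta} and Iba \cite{I1}. In all cases $h$ is locally bounded and $A_t=\1_{\{t<T_B\}}h(X_t)$ is a non-negative $\mP^x$-martingale. In particular, $\{A_t>0\}\subset\{A_s>0\}$ almost surely for $s\le t$. By \eqref{htrafo},
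\[
\mE^{h,x}\Big[\frac{\1_\Lambda}{h(X_t)}\Big]=\frac{\mP^x(\Lambda,\,A_t>0)}{h(x)},\qquad\Lambda\in\cF_t .
\]
So $1/h(X_t)$ is a $\mP^{h,x}$-supermartingale with mean at most $\mP^x(t<T_B)/h(x)$. If $|X_s|<R$ for some $s\ge t$, then by right-continuity this also happens at a rational $s\ge t$. At that time $1/h(X_s)\ge1/\sup_{RD}h$. The maximal inequality for non-negative supermartingales gives the stated bound. Letting $t\to\infty$ and then $R\to\infty$ shows that $|X_t|\to\infty$ almost surely.\qed

\end{document}
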